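\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\let\theta\vartheta

\begin{document}

\title{Constrained evolution from a subdomain:\\
degenerate states of a quasilinear parabolic\\ equation cannot be reached}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a control acting on part of the domain can force the solution of a quasilinear heat equation into a set of obstacle type in finite time. We prove, in every dimension and without sign restrictions, that a solution cannot arrive at a level where the conductivity vanishes to second order: at almost every uncontrolled point, if it has such a value at some time, then it had this value at all earlier times. We also obtain a quantitative form, a backward inequality of Harnack type, for which the order of vanishing is optimal. Hence the porous medium equation with exponent $m\geq3$ is not null controllable from a subdomain or from the boundary, whatever the time and the size of the control. For $C^2$ conductivities we characterize the obstacle sets that can be reached. For every $m>1$ we show that a zero region can only open with finite speed, which excludes local null controllability.
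\end{abstract}

\section{Introduction}

Sliding mode control aims to bring a system onto a prescribed set in finite time and to keep it there. For nonlinear parabolic systems this has been achieved with actuators distributed over the whole domain, for instance in \cite{BCGMR} for a phase field model. Colli, Gilardi and Sprekels \cite{CGS} proposed closed convex sets $K\subset L^2(\Omega)$ as targets and studied the inclusion
\begin{equation}\label{closedloop}
 \dt\theta-\operatorname{div}\bigl(\kappa(\theta)\nabla\theta\bigr)+\rho\,\partial d_K(\theta)\ni f ,
\end{equation}
where $d_K$ is the distance from $K$. They proved that every set of obstacle type is reached when the gain $\rho$ is large. Their conductivity $\kappa\geq0$ may vanish, and their bound on the reaching time does not depend on it.

Real actuators occupy a small part of the body. One is thus led to the equation
\begin{equation}\label{controlled}
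 \dt\theta-\operatorname{div}\bigl(\kappa(\theta)\nabla\theta\bigr)=1_\omega\,g
 \quad\hbox{in }\Omega\times(0,T),
\end{equation}
with a control $g$ confined to an open set $\omega\subset\Omega$, and to the question of which targets can still be reached.

Much is known in the uniformly parabolic case. The heat equation is null controllable from every $\omega$ \cite{FI,LR}, and quasilinear equations are locally null controllable \cite{KLZ,LZ}. Feedback laws that stabilize the heat equation in finite time are constructed in \cite{CN,Xiang}, and localized disturbances are treated in \cite{GPC}. The degenerate case, whose model is the porous medium equation
\begin{equation}\label{pme}
 \dt\theta=\Delta\bigl(|\theta|^{m-1}\theta\bigr),\qquad m>1,
\end{equation}
is much less understood. Coron, D\'\i az, Drici and Mingazzini \cite{CDDM} obtained null controllability in one dimension by the return method, but they use an internal control that is constant in space in addition to the boundary control. Geshkovski \cite{Ges} controlled a regularized equation for the perturbations of the Barenblatt solution. We know of no published result that decides whether a localized control alone can drive \eqref{pme} to zero.

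For nonnegative solutions there is a classical obstruction, the retention property: the positivity set never shrinks \cite{Vaz}. This says nothing about controllability, since nonnegative solutions of the heat equation do not vanish either. Null controls work through oscillations that become faster and faster, and comparison with barriers cannot exclude these.

Our main result, Theorem~\ref{Main}, is a retention property for solutions of arbitrary sign in any dimension. If $\kappa(r)=O(|r-a|^2)$ near a level $a$, then the set $\{\theta(\cdot,t)=a\}$ can only decrease in time, up to null sets, in every open region where no source acts. The result is local, so it applies to interior and boundary controls, in open or closed loop. It covers \eqref{pme} for $m\geq3$, and every zero of a nonnegative conductivity of class $C^2$.

For example, let $|\Omega|=1$, $\kappa(r)=r^2/(1+r^2)$, $K=\{0\}$ and $\theta(0)=1$. Then $\theta(t)=(1-\rho t)^+$ solves \eqref{closedloop} with $f=0$ and reaches $K$ at time $1/\rho$. If the actuator is removed from one ball, however small, then at each time $\theta\neq0$ almost everywhere in that ball, for every control. If instead a positive constant is added to $\kappa$, then arbitrarily weak controls on an arbitrarily small $\omega$ reach $K$.

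The closest result we know is the theorem of G\"otz and Zaltzman \cite{GZ} that the mushy region of the Stefan problem does not increase (see also \cite{OL}). There the diffusivity vanishes on a whole interval of states, whereas here it may vanish at one value only, which the solution is free to cross. Our proof starts from the $L^1$ contraction principle. This shows that the total variation dissipated during the whole evolution is a measure in the space variable alone. At a point where this measure has bounded density, we combine an inequality between two consecutive length scales with an estimate in the manner of Boccardo and Gallou\"et \cite{BG}. Working outside the set where a maximal function is large is an idea familiar from the theory of rough flows \cite{CDL}.

For $1<m<3$ we prove less. We show that zero regions open with finite speed, which excludes null controllability with small controls in any given time. We do not decide whether large controls or long times can succeed in this range.

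The results are stated in Section~\ref{STATEMENT}, and Section~\ref{BASIC} contains the inequalities on which they rest. Section~\ref{FIRST} treats nondegenerate levels and power laws, and Section~\ref{GOAL} proves the main theorem. A technical lemma is postponed to the Appendix.

\section{Statement of the problem and results}\label{STATEMENT}

Let $d\geq1$. Throughout the paper we assume that
\begin{align}
 &\kappa:\R\to[0,\infty)\hbox{ is continuous and has at most polynomial growth},\label{hpkappa}\\
 &G(r):=\int_0^r\kappa(s)\,ds\quad\hbox{is strictly increasing}.\label{hpG}
\end{align}
These conditions include those of \cite{CGS}, where $\kappa$ is bounded, as well as \eqref{pme}. Let $\Omega\subset\R^d$ be a smooth, bounded and connected open set, and let $\omega\subset\Omega$ be open and nonempty. We put $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. For a nonempty closed interval $I$, the target is
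\[
 K:=\{v\in H:\ v\in I\hbox{ a.e.\ in }\Omega\}.
\]
Given $\theta_0\in V\cap L^\infty(\Omega)$ and $g\in L^\infty(\omega\times(0,T))$, the Neumann problem for \eqref{controlled} reads
\begin{equation}\label{pbl}
 \langle\dt\theta,v\rangle+\int_\Omega\nabla u\cdot\nabla v=\int_\omega gv\quad\hbox{for all }v\in V,
 \qquad u=G(\theta),\qquad\theta(0)=\theta_0 .
\end{equation}
By the standard theory \cite{Barbu,Vaz}, it has a unique bounded solution with $\theta\in H^1(0,T;V^*)\cap C^0([0,T];H)$ and $u\in L^2(0,T;V)$, and
\begin{equation}\label{maxp}
 \|\theta(t)\|_\infty\leq\|\theta_0\|_\infty+t\,\|g\|_\infty .
\end{equation}
We begin with the nondegenerate levels. This is the easy half of the picture, and its proof uses known methods.

\begin{theorem}\label{Positive}
Let $\kappa$ be locally Lipschitz continuous and let $\kappa(a)>0$. For every $\rho>0$ and $\theta_0\in V\cap L^\infty(\Omega)$ there are $T>0$ and a control with $|g|\leq\rho$ such that the solution of \eqref{pbl} satisfies $\theta(T)=a$.
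\end{theorem}

The other results concern the equation away from the actuator. For an open set $U\subset\R^d$, we call $\theta$ a \emph{local solution} in $U\times[0,T]$ if
\begin{equation}\label{local}
 \theta\in C^0([0,T];L^1(U')),\qquad u:=G(\theta)\in L^2(0,T;H^1(U'))
\end{equation}
for every open $U'\Subset U$, and $\dt\theta=\Delta u$ in the sense of distributions. No boundary condition is imposed. In particular, a solution of \eqref{controlled} with this regularity is a local solution in $U=\Omega\setminus\overline\omega$, whatever the class of the control. By $\theta(x,t)$ we mean the limit of the averages of $\theta(t)$ over the balls $B_r(x)$ as $r\to0$.

\begin{theorem}\label{Speed}
For every $m>1$ there is $c_*=c_*(d,m)$ with the following property. If $\theta$ is a local solution of \eqref{pme} in $U\times[0,T]$ with $|\theta|\leq A$ and $\theta(T)=0$, then for every $t\in[0,T]$
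\[
 \theta(t)=0\quad\hbox{a.e.\ in }\bigl\{x\in U:\ \dist(x,\partial U)^2>c_*A^{m-1}(T-t)\bigr\}.
\]
\end{theorem}

To see what this means for control, let $B_{2R}(x_0)\subset\Omega\setminus\overline\omega$ and $\theta_0\not\equiv0$ in $B_R(x_0)$. By \eqref{maxp}, a null control with $|g|\leq\rho$ can exist only if $c_*T(\|\theta_0\|_\infty+\rho T)^{m-1}\geq R^2$. Thus there is no time $T$ in which small data can be driven to zero by small controls.

We come to the main result, in which neither the time nor the size of the solution is restricted. We say that $a\in\R$ is a \emph{flat level} if
\begin{equation}\label{flat}
 G(r)-G(a)=O(|r-a|^3)\quad\hbox{as }r\to a .
\end{equation}

\begin{theorem}\label{Main}
Assume \eqref{hpkappa}--\eqref{hpG}, and let $\theta$ be a local solution in $U\times[0,T]$ with $\theta(0)\in W^{1,1}_\loc(U)$.
\begin{itemize}
\item[i)] For almost every $x\in U$ the following holds: if $\theta(x,T)$ is a flat level, then
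\begin{equation}\label{retention}
 \theta(x,t)=\theta(x,T)\quad\hbox{for every }t\in[0,T].
\end{equation}
\item[ii)] Let $a$ be a flat level, let $U'\Subset U''\Subset U$ be open, let $\eta>0$, and suppose that
\begin{equation}\label{Lambda}
 \|\nabla\theta(0)\|_{L^1(U'')}+\|\nabla u\|_{L^1(U''\times(0,T))}\leq\Lambda .
\end{equation}
There is a constant $C$, depending only on $d,G,a,T,U',U'',\eta$ and $\Lambda$, such that for each $t\in[0,T]$ the inequality
\begin{equation}\label{harnack}
 \min\{1,|\theta(x,t)-a|\}\leq C\,|\theta(x,T)-a|
\end{equation}
holds for all $x\in U'$ outside a set of measure at most $\eta$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{Cor}
\ \begin{itemize}
\item[i)] Let $m\geq3$, and let $\theta$ be a bounded local solution of \eqref{pme} in $U\times[0,T]$, with no assumption on $\nabla\theta(0)$. If $\theta(T)=0$ a.e.\ in a measurable set $E\subset U$, then $\theta(t)=0$ a.e.\ in $E$ for every $t\in[0,T]$.
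\item[ii)] Let $\kappa\in C^2(\R)$ and $\Omega\setminus\overline\omega\neq\emptyset$. Every $\theta_0\in V\cap L^\infty(\Omega)$ can be steered into $K$ in finite time by \eqref{pbl} if and only if $\kappa$ does not vanish identically on $I$. If it does, then $I=\{a\}$ for some $a$, and $K$ cannot be reached unless $\theta_0=a$ a.e.\ in $\Omega\setminus\overline\omega$.
\end{itemize}
\end{corollary}

The exceptional sets in Theorem~\ref{Main} are needed, because the interface between $\{\theta>a\}$ and $\{\theta<a\}$ can move. Moreover, the exponent $3$ is optimal for \eqref{harnack}. Indeed, let $f$ be a nonzero periodic solution of $-(|f|^{m-1}f)''=f/(m-1)$ on $\R$. The functions
\[
 \theta_n(x,t):=(n^{m-1}+n^2t)^{-1/(m-1)}f(nx_1)
\]
solve \eqref{pme} and satisfy \eqref{Lambda} uniformly in $n$. The ratio $\theta_n(x,0)/\theta_n(x,T)=(1+n^{3-m}T)^{1/(m-1)}$ is unbounded if $m<3$.

We shall use two known facts. The first is the interior regularity of signed solutions of \eqref{pme} (see \cite{DGV,Liao}). Bounded local solutions are continuous in $U\times(0,T)$. If $U=B_3:=B_3(0)$, $T=1$ and $|\theta|\leq1$, then
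\begin{equation}\label{holder}
 |\theta(x,t)-\theta(x',t)|\leq c\,|x-x'|^\alpha\quad\hbox{for }x,x'\in B_2,\ \ 1/4\leq t<1,
\end{equation}
where $\alpha\in(0,1)$ and $c$ depend only on $d$ and $m$. The second follows by summing the Poincar\'e inequality for $BV$ functions \cite{AFP} over dyadic balls. If $|Dv|(B_r(x))\leq Mr^d$ for $0<r\leq R$, then the averages of $v$ converge at $x$ to a value $v(x)$, and
\begin{equation}\label{lebesgue}
 r^{-d}\int_{B_r(x)}|v-v(x)|\leq c(d)\,Mr\quad\hbox{for }0<r\leq R .
\end{equation}
We write $\|\cdot\|_p$ for $L^p$ norms. The letter $c$ denotes positive constants that may differ at each occurrence, and their dependence is specified in each proof.

\section{Basic inequalities}\label{BASIC}

The first lemma gives local versions of the chain rule of Alt and Luckhaus \cite{AL} and of the contraction principle of Otto \cite{Otto}. We prove it in the Appendix, since we need it without boundary conditions.

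\begin{lemma}\label{Tech}
Let $\theta$ be a local solution in $U\times[0,T]$, and let $0\leq\zeta\in C_c^\infty(U)$.
\begin{itemize}
\item[i)] Let $S\in C^1(\R)$ be nondecreasing, with $S$ and $S'$ bounded and $S(0)=0$. Let $b\in L^1_\loc(U)$ satisfy $G(b)\in H^1_\loc(U)$. Then the function
\[
 e(t):=\int_U\zeta\int_{b}^{\theta(t)}S\bigl(G(r)-G(b)\bigr)\,dr\,dx
\]
is absolutely continuous on $[0,T]$, and $e'=-\int_U\nabla u\cdot\nabla\bigl(\zeta\,S(u-G(b))\bigr)$.
\item[ii)] If $\hat\theta$ is another local solution and $\hat u=G(\hat\theta)$, then for every $t\in[0,T]$
\[
 \int_U\zeta\,|\theta(t)-\hat\theta(t)|\leq\int_U\zeta\,|\theta(0)-\hat\theta(0)|+\int_0^t\!\!\int_U|u-\hat u|\,\Delta\zeta .
\]
\end{itemize}
\end{lemma}

The important feature of the next statement is that the measure $\nu$ does not depend on time.

\begin{lemma}\label{Measure}
Let $\theta$ be a local solution with $\theta(0)\in W^{1,1}_\loc(U)$. Then $\theta(t)\in BV_\loc(U)$ for every $t\in[0,T]$. Set
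\[
 \mu_t:=\sum_{i=1}^d|D_i\theta(t)|,\qquad
 \Phi_t:=\int_t^T\sum_{i=1}^d|\partial_iu(s)|\,ds,\qquad
 \nu:=\mu_0+\Delta\Phi_0 .
\]
Then $\nu$ is a Radon measure on $U$ with $\nu\geq\mu_T$, and in the sense of distributions
\begin{equation}\label{key}
 \mu_t+\Delta\Phi_t\leq\nu\quad\hbox{for every }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\leq\zeta\in C_c^\infty(U)$. On a neighborhood of its support, apply Lemma~\ref{Tech}~ii) with $\hat\theta$ equal to the translate of $\theta$ by a small $h>0$ in the $i$th direction. Divide by $h$ and let $h\to0$. The difference quotients on the right converge in $L^1$. Those on the left are therefore locally bounded in $L^1$, so $D_i\theta(t)$ is a measure. By lower semicontinuity and summation over $i$,
\[
 \int_U\zeta\,d\mu_t\leq\int_U\zeta\,d\mu_0+\int_U(\Phi_0-\Phi_t)\,\Delta\zeta ,
\]
which is \eqref{key}. Since $\Phi_T=0$, the choice $t=T$ gives $\nu\geq\mu_T\geq0$. A nonnegative distribution is a Radon measure.
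\end{proof}

\section{Nondegenerate levels and power laws}\label{FIRST}

This section proves Theorems~\ref{Positive} and~\ref{Speed}. It is not used in the proof of Theorem~\ref{Main}.

For Theorem~\ref{Positive}, we translate $\theta$ and $u$ so that $a=0$ and $G(0)=0$. Put $A:=\|\theta_0\|_\infty$ and $\kappa_0:=\kappa(0)$. The trajectory we construct will satisfy $|\theta|\leq A+1$. We may therefore modify $\kappa$ outside $[-A-1,A+1]$, keeping \eqref{hpG}, so that it equals $1$ near infinity. Then
\begin{equation}\label{sector}
 r^2/c\leq rG(r)\leq c\,r^2,\qquad|G(r)-\kappa_0r|\leq c\,r^2\qquad\hbox{for all }r\in\R .
\end{equation}
In this proof the constants depend only on $\Omega$, $\omega$ and the modified $G$. The energy $\mathcal E:=\int_\Omega\int_0^\theta G(r)\,dr\,dx$ is comparable to $\|\theta\|_2^2$ and to $\|u\|_2^2$, and it satisfies
\begin{equation}\label{energy}
 \mathcal E'=-\|\nabla u\|_2^2+\int_\omega gu .
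\end{equation}

\step{Approach to the target}
We first use the feedback $g=-\eps u$, where $\eps>0$ is such that $\eps|G|\leq\rho$ on $[-A,A]$. This adds the term $\eps\int_\omega uv$ to the bilinear form in \eqref{pbl}. The problem remains well posed, and the maximum principle gives $|\theta|\leq A$, whence $|g|\leq\rho$. By \eqref{energy} and the Poincar\'e inequality $\|u\|_2^2\leq c\|\nabla u\|_2^2+c\int_\omega u^2$, the energy decays exponentially. Thus $\|\theta\|_2$ becomes as small as we wish.

\step{A superlinear step}
We now use a time iteration of the kind introduced in \cite{LR} and surveyed in \cite{Mar}. Restart the clock, assume that $s:=\|\theta(0)\|_2\in(0,1]$, and let $\tau\in(0,1]$. By \cite{FGGP}, there is a control with $\|g\|_\infty\leq e^{c/\tau}s$ such that the solution of
\[
 \dt z-\kappa_0\Delta z=1_\omega g,\qquad\partial_nz=0,\qquad z(0)=\theta(0)
\]
vanishes at time $\tau$. We extend $g$ and $z$ by zero to $(\tau,2\tau)$ and insert this control in \eqref{pbl}. By \eqref{energy}, we have $\|\theta\|_2\leq\sigma:=e^{c/\tau}s$ on $[0,2\tau]$.

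For $\lambda\geq1$, let $\Pi$ be the orthogonal projection onto the span of the Neumann eigenfunctions of $-\Delta$ with eigenvalues at most $\lambda$. By elliptic regularity and the Sobolev embedding, $\|\Delta w\|_\infty\leq c\lambda^p\|w\|_2$ on the range of $\Pi$, where $p:=d+1$. Taking $w=\Pi(\theta-z)$ and using \eqref{sector}, we find
\[
 \frac12\frac d{dt}\|w\|_2^2\leq\int_\Omega(u-\kappa_0\theta)\,\Delta w\leq c\lambda^p\sigma^2\|w\|_2 .
\]
Hence $\|\Pi\theta\|_2\leq c\lambda^p\sigma^2$ on $[\tau,2\tau]$. Furthermore,
\[
 \|\theta\|_2^2\leq c\int_\Omega u\theta\leq c\|u\|_2\|\Pi\theta\|_2+c\lambda^{-1/2}\|\nabla u\|_2\|\theta\|_2 ,
\]
so \eqref{energy} gives $\mathcal E'\leq-\lambda\mathcal E/c+c\lambda\|\Pi\theta\|_2^2$ on $(\tau,2\tau)$. Therefore
\[
 \|\theta(2\tau)\|_2\leq c\,e^{-\lambda\tau/c}\sigma+c\lambda^p\sigma^2\leq c(\lambda\tau)^{-p}\sigma+c\lambda^p\sigma^2 .
\]
With the choice $\lambda^p=s^{-1/2}$, we obtain a constant $c_1$ such that
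\begin{equation}\label{superlinear}
 \|g\|_\infty\leq e^{c_1/\tau}s,\qquad\|\theta(2\tau)\|_2\leq e^{c_1/\tau}s^{3/2}.
\end{equation}

\step{Conclusion of the proof of Theorem~\ref{Positive}}
Fix $b\geq4c_1$ with $e^{c_1-b}\leq\min\{\rho,1/10\}$, and run the first phase until $\|\theta\|_2\leq e^{-b}$. Then apply \eqref{superlinear} successively with $\tau_j:=(4/5)^j$, $j\geq0$. If the $j$th step starts with a norm at most $e^{-b/\tau_j}$, then it ends with a norm at most $e^{(c_1-3b/2)/\tau_j}\leq e^{-b/\tau_{j+1}}$, and its control is bounded by $e^{c_1-b}$. The steps last $\sum_j2\tau_j=10$ in total. Thus $|\theta|\leq A+1$ by \eqref{maxp}, and $\theta=0$ at the final time.\qed

\medskip
We turn to Theorem~\ref{Speed}. From here to the end of the section, the constants depend only on $d$ and $m$.

\step{Reduction by scaling}
It suffices to find $\eps_0\in(0,1)$ such that every local solution of \eqref{pme} in $B_3\times[0,1]$ satisfies
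\begin{equation}\label{unit}
 |\theta|^{m-1}\leq\eps_0\ \hbox{ and }\ \theta(1)=0\quad\Longrightarrow\quad\theta(1/2)=0\ \hbox{ in }B_1 .
\end{equation}
Indeed, in the setting of the theorem, put $\ell^2:=A^{m-1}T/\eps_0$ and apply \eqref{unit} to the functions $(T/\ell^2)^{1/(m-1)}\theta(x_0+\ell x,Tt)$. We find that $\theta(T/2)=0$ at distance greater than $3\ell$ from $\partial U$. We repeat this with $T/2,T/4,\dots$ in place of $T$. Since $3\sum_{j\geq0}2^{-j/2}<11$, it follows that $\theta(0)=0$ at distance greater than $11\ell$ from $\partial U$. The same argument applies on $[t,T]$.

To prove \eqref{unit}, let $k_0\geq4$ be an integer to be chosen, and set
\[
 r_n:=1+2^{-n},\quad\delta_n:=2^{-n-2},\quad t_n:=\tfrac12-\delta_n,\quad k_n:=2^nk_0,\quad\eps_n:=(\delta_n/k_n)^2 .
\]
We show by induction that
\begin{equation}\label{induction}
 |\theta|^{m-1}\leq\eps_n\quad\hbox{in }B_{r_n}\times[t_n,1].
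\end{equation}
This holds for $n=0$, and it gives \eqref{unit} as $n\to\infty$. Assume it for some $n$, and write $\delta=\delta_n$ and $k=k_n$. Note that $1/\delta\leq k$.

\step{The differential inequality}
We use a Dirichlet quotient, as in \cite{BT}, localized by a weight, as in \cite{BP}. Take $\zeta\in C_c^\infty(B_{r_n})$ with $0\leq\zeta\leq1$, $|\nabla\zeta|\leq2/\delta$ and $\zeta=1$ in $B_{r_n-\delta}$, and put $\xi:=\zeta^k$. The function $W(t):=-\int_t^1u(s)\,ds$ satisfies $\dt W=u$ and, since $\theta(1)=0$, also $\Delta W=\theta$. On $[t_n,1]$ we define
\[
 Y:=\int\xi^2|\nabla W|^2,\quad D:=\int\xi^2|\theta|^{m+1},\quad
 X:=\int|\nabla(\xi u)|^2,\quad Z:=\int u^2|\nabla\xi|^2 .
\]
We have $D=-\int\nabla W\cdot\nabla(\xi^2u)$ and $Y'=2\int\xi^2\nabla W\cdot\nabla u$. We also apply Lemma~\ref{Tech}~i) with $b=0$ and $S(r)=r$ on $[-1,1]$. These identities yield
\begin{equation}\label{three}
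 D\leq Y^{1/2}(X^{1/2}+Z^{1/2}),\qquad|Y'+2D|\leq4(YZ)^{1/2},\qquad D'=(m+1)(Z-X).
\end{equation}
By \eqref{induction}, and by separating the sets $\{\zeta\geq1/2\}$ and $\{\zeta<1/2\}$,
\[
 Z\leq4\int|\theta|^{m+1}\zeta^{2k-2}\leq16D+c\,4^{-k}.
\]
Consider the times at which $Y>4^{-k}$, and put $P:=D/Y$. There $Z/Y\leq c(1+P)$, while the first inequality in \eqref{three} gives $X/Y\geq P^2-2P(Z/Y)^{1/2}$. Since $P'=D'/Y-PY'/Y$, we deduce that
\begin{equation}\label{riccati}
 \Bigl|\frac{Y'}Y+2P\Bigr|\leq P+c_2,\qquad
 P'\leq-(m-1)P^2+c(1+P)^{3/2}\leq-\frac{m-1}2P^2+c .
\end{equation}

\step{Conclusion of the proof of Theorem~\ref{Speed}}
Suppose that $Y(t^*)>e^{c_2}4^{-k}$ for some $t^*\in[t_{n+1},1)$. Let $(s_1,s_2)$ be the largest subinterval of $(t_n,1)$ containing $t^*$ on which $Y>4^{-k}$. There $Y'\leq c_2Y$, which forces $s_1=t_n$. Moreover $Y(s_2)=4^{-k}$, because $Y(1)=0$. The second inequality in \eqref{riccati} implies $P(t)\leq c/(t-t_n)$ on $(t_n,s_2)$, and then the first gives $Y'/Y\geq-c/(t-t_n)$. We integrate from $t^*$ to $s_2$ and use $t^*-t_n\geq\delta/2\geq1/(2k)$. In all cases we arrive at
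\[
 Y\leq k^c\,4^{-k}\quad\hbox{on }[t_{n+1},1].
\]
Now compare $\theta=\Delta W$ with its mollification in space at a scale $h\leq\delta$. By \eqref{holder},
\[
 |\theta|\leq c\,h^\alpha+c\,h^{-1-d/2}\,Y^{1/2}\quad\hbox{in }B_{r_{n+1}}\times[t_{n+1},1].
\]
The choice $h=\delta\,2^{-k/(d+2)}$ gives $|\theta|\leq k^c\,2^{-\alpha k/(d+2)}$. On the other hand, $\eps_{n+1}\geq k^{-4}/16$. Hence \eqref{induction} holds for $n+1$, provided that $k_0$ is large enough in terms of $d$ and $m$.\qed

\section{Proof of Theorem~\ref{Main}}\label{GOAL}

We use the notation of Lemma~\ref{Measure}. Let $a$ be a flat level. By \eqref{hpkappa} and \eqref{flat}, there are $L\geq1$ and $q\geq3$ such that
\begin{equation}\label{cubic}
 |G(a+s)-G(a)|\leq L\,(|s|^3+|s|^q)\quad\hbox{for all }s\in\R .
\end{equation}
We fix a point $x_0$ and numbers $R\in(0,1]$ and $M\geq1$ such that $\overline B_{4R}(x_0)\subset U$ and
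\begin{equation}\label{good}
 \nu(B_r(x_0))\leq Mr^d\quad\hbox{for }0<r\leq4R .
\end{equation}
Until further notice the constants depend only on $d,L,q,M$ and $T$. Since $\mu_T\leq\nu$, we can apply \eqref{lebesgue} to $\theta(T)$. So $\delta:=|\theta(x_0,T)-a|$ is well defined, and
\begin{equation}\label{final}
 r^{-d}\int_{B_r(x_0)}|\theta(T)-a|\leq c\,r\quad\hbox{for }\delta\leq r\leq R .
\end{equation}
Radii are always understood to be positive. Our aim is to propagate \eqref{final} backward in time.

\step{An inequality between two scales}
Fix a radial function $0\leq\varphi\in C_c^\infty(\R^d)$ with $\int\varphi=1$ and $\{\varphi>0\}=B_1$, and set
\[
 F(r,t):=r^{-2}\int\varphi(z)\,\Phi_t(x_0+rz)\,dz\qquad\hbox{for }r\leq4R,\ \ t\in[0,T].
\]
As a function of $t$, this is continuous, nonnegative and nonincreasing, and $F(r,T)=0$. Define
\[
 \Gamma(z):=\int_{|z|}^\infty\frac1{|\partial B_s|}\Bigl(\int_{B_s\setminus B_{s/2}}\varphi\Bigr)\,ds .
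\]
This radial function is nonincreasing in $|z|$, positive in $B_2$ and zero outside $B_2$. It solves $\Delta\Gamma=2^{-d}\varphi(\cdot/2)-\varphi$, so it is smooth. For $r\leq2R$, we test \eqref{key} by $r^{-d}\,\Gamma((x-x_0)/r)$ and use \eqref{good}. With $\gamma:=\min_{\overline B_1}\Gamma>0$ and $N:=2^d\,\Gamma(0)M$, the result is
\[
 \gamma\,r^{-d}\mu_t(B_r(x_0))+4F(2r,t)\leq F(r,t)+N .
\]
In particular, for $r\leq2R$ and $t\in[0,T]$,
\begin{equation}\label{twoscale}
 F(r,t)\leq N\quad\Longrightarrow\quad F(2r,t)\leq N/2\ \hbox{ and }\ \mu_t(B_r(x_0))\leq c\,r^d .
\end{equation}
Thus doubling the radius creates a margin of $N/2$. The next lemma shows that, backward in time, this margin lasts for a period that does not depend on $r$. It is here that the flatness of $a$ enters.

\begin{lemma}\label{Slow}
There is $\beta=\beta(d,q)>0$ with the following property. If $\delta\leq r\leq R$ and $F(r,t_1)\leq N$, then for every $t\in[t_1,T]$
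\begin{equation}\label{slow}
 r^{-d}\int_{B_r(x_0)}|\theta(t)-a|\leq c\,r
 \qquad\hbox{and}\qquad
 F(r,t_1)-F(r,t)\leq c_3\,(t-t_1)^\beta .
\end{equation}
\end{lemma}

\begin{proof}
We rescale space and amplitude, but not time:
\[
 y(z,t):=\frac{\theta(x_0+rz,t)-a}r,\qquad v(z,t):=\frac{u(x_0+rz,t)-G(a)}{r^3}.
\]
Then $y$ is a local solution of $\dt y=\Delta v$ in $B_4\times[0,T]$, with $v=G_r(y)$ and $G_r(s):=r^{-3}(G(a+rs)-G(a))$. Since $r\leq1$, \eqref{cubic} gives
\begin{equation}\label{growth}
 1+|v|\leq3L\,(1+|y|)^q .
\end{equation}

\emph{First estimate.} For $t\geq t_1$ we have $F(r,t)\leq N$. Applying \eqref{twoscale} with the radii $r$ and $2r$, we get $F(4r,t)\leq N/2$ and $\mu_t(B_{2r}(x_0))\leq c\,r^d$. As $\varphi$ is bounded below on $B_{1/2}$, this means that
\begin{equation}\label{first}
 \int_{t_1}^T\!\!\int_{B_2}|\nabla v|\leq c\qquad\hbox{and}\qquad|Dy(t)|(B_2)\leq c\quad\hbox{for }t\in[t_1,T].
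\end{equation}
We test the equation by $\varphi$ on $(t,T)$. By \eqref{final} and \eqref{first},
\[
 \Bigl|\int\varphi\,y(t)\Bigr|\leq\int\varphi\,|y(T)|+\int_t^T\!\!\int|\nabla v|\,|\nabla\varphi|\leq c .
\]
The Poincar\'e inequality in $BV(B_2)$ then yields
\begin{equation}\label{mass}
 \|y(t)\|_{L^1(B_2)}\leq c\quad\hbox{for }t\in[t_1,T],
\end{equation}
which contains the first claim in \eqref{slow}.

\emph{Second estimate.} By \eqref{mass} and \eqref{growth}, we have $|v(t)|\leq c$ on at least half of $B_2$. The Sobolev--Poincar\'e inequality therefore gives, for almost every $t\in(t_1,T)$,
\[
 \|v(t)\|_{L^{d'}(B_2)}\leq c\,\bigl(1+\|\nabla v(t)\|_{L^1(B_2)}\bigr),
\]
where $d':=d/(d-1)$, and $d':=\infty$ if $d=1$. Put $\eps:=1/(2qd)$. By \eqref{growth}, $(1+|v|)^{2\eps}\leq c(1+|y|)^{1/d}$, and the last function is bounded in $L^d(B_2)$ by \eqref{mass}. H\"older's inequality and \eqref{first} now imply
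\begin{equation}\label{second}
 \int_{t_1}^T\!\!\int_{B_2}(1+|v|)^{1+2\eps}\leq c\int_{t_1}^T\bigl(1+\|\nabla v\|_{L^1(B_2)}\bigr)\leq c .
\end{equation}

\emph{Third estimate.} Following \cite{BG}, we apply Lemma~\ref{Tech}~i) to $y$ with
\[
 b=0,\qquad S(s):=\int_0^s(1+|\sigma|)^{-1-\eps}\,d\sigma ,
\]
and with a fixed $0\leq\zeta\in C_c^\infty(B_2)$ equal to $1$ in $B_1$. Since $|S|\leq1/\eps$, the function $e$ of that lemma satisfies $0\leq e\leq c$ on $[t_1,T]$, by \eqref{mass}. Hence
\begin{equation}\label{third}
 \int_{t_1}^T\!\!\int_{B_1}\frac{|\nabla v|^2}{(1+|v|)^{1+\eps}}
 \leq e(t_1)+\frac1\eps\int_{t_1}^T\!\!\int_{B_2}|\nabla v|\,|\nabla\zeta|\leq c .
\end{equation}

Finally, we use the Cauchy--Schwarz inequality with \eqref{third}, and then H\"older's inequality with \eqref{second}:
\[
 F(r,t_1)-F(r,t)\leq c\int_{t_1}^t\!\int_{B_1}|\nabla v|
 \leq c\,\Bigl(\int_{t_1}^t\!\int_{B_1}(1+|v|)^{1+\eps}\Bigr)^{1/2}
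 \leq c\,(t-t_1)^\beta ,
\]
where $\beta:=\eps/(2+4\eps)$.
\end{proof}

\step{Backward iteration}
Define $\tau>0$ by $c_3\tau^\beta=N/4$, and put $T_k:=\max\{T-k\tau,0\}$. We claim that for every integer $k\geq0$
\begin{equation}\label{claim}
 F(r,T_k)\leq N/2\quad\hbox{whenever }2^k\delta\leq r\leq R .
\end{equation}
For $k=0$ the left-hand side is zero. Assume \eqref{claim} for some $k$, and take $r$ in the indicated range. If $F(r,T_{k+1})>N$, then by continuity $F(r,t_1)=N$ for some $t_1\in(T_{k+1},T_k)$. Lemma~\ref{Slow} would then give
\[
 N/2\leq F(r,t_1)-F(r,T_k)\leq c_3\tau^\beta=N/4 ,
\]
which is impossible. So $F(r,T_{k+1})\leq N$, and \eqref{twoscale} yields $F(2r,T_{k+1})\leq N/2$. This proves \eqref{claim} for $k+1$.

For $n:=\lceil T/\tau\rceil$ we have $T_n=0$. By \eqref{claim} and Lemma~\ref{Slow} with $t_1=0$, we conclude that
\begin{equation}\label{goal}
 r^{-d}\int_{B_r(x_0)}|\theta(t)-a|\leq c\,r\qquad\hbox{for all }t\in[0,T]\hbox{ and }2^n\delta\leq r\leq R .
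\end{equation}
Both $c$ and $n$ depend only on $d,L,q,M$ and $T$.

\step{First statement}
By the differentiation theorem for Radon measures, almost every $x_0\in U$ satisfies \eqref{good} for some $R$ and $M$. This condition involves neither $t$ nor $a$. If $\theta(x_0,T)$ is a flat level, we take it as $a$, so that $\delta=0$. Letting $r\to0$ in \eqref{goal}, we obtain \eqref{retention}.

\step{Second statement}
Fix $t$, and choose $R\leq1$ with $5R<\dist(U',\partial U'')$. Let $0\leq\zeta\in C_c^\infty(U'')$ be equal to $1$ on the $4R$-neighborhood of $U'$. The definition of $\nu$, \eqref{key} and \eqref{Lambda} bound $\int\zeta\,d(\nu+\mu_t)$ in terms of $d,U',U''$ and $\Lambda$. By the weak type estimate for the maximal function, there is $M\geq1$, depending only on these data and on $\eta$, such that
\[
 (\nu+\mu_t)(B_r(x_0))\leq Mr^d\quad\hbox{for }0<r\leq4R
\]
at all points $x_0\in U'$ outside a set of measure at most $\eta$.

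Take such a point. If $\delta=0$, then \eqref{harnack} follows by letting $r\to0$ in \eqref{goal}. If $0<2^n\delta\leq R$, we combine \eqref{goal} with \eqref{lebesgue} for $\theta(t)$, both at the radius $r=2^n\delta$, and get $|\theta(x_0,t)-a|\leq c\,2^n\delta$. If $2^n\delta>R$, the left-hand side of \eqref{harnack} is at most $1<2^n\delta/R$. Since $\delta=|\theta(x_0,T)-a|$, the theorem is proved.\qed

\step{Proof of Corollary~\ref{Cor}}
For i), note that $0$ is a flat level when $m\geq3$. Suppose that $\theta(x_0,t_0)\neq0$, where $0<t_0<T$. By continuity, $|\theta|$ is bounded below near $(x_0,t_0)$. Since $G^{-1}$ is smooth away from $0$, \eqref{local} provides a ball $B\ni x_0$ and a time $t_1<T$ such that $\theta(t_1)$ belongs to $H^1(B)$ and has no zeros in $B$. By Theorem~\ref{Main} in $B\times[t_1,T]$, we have $\theta(T)\neq0$ a.e.\ in $B$. Countably many such balls cover $\{\theta(t_0)\neq0\}$, so this set meets $E$ in a null set. The case $t_0=0$ follows from the continuity in \eqref{local}.

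For ii), if $\kappa(a)>0$ for some $a\in I$, then Theorem~\ref{Positive} applies. Otherwise \eqref{hpG} forces $I=\{a\}$ with $\kappa(a)=0$. Since $\kappa\geq0$ is of class $C^2$, also $\kappa'(a)=0$, and $a$ is a flat level. By Theorem~\ref{Main} with $U=\Omega\setminus\overline\omega$, the condition $\theta(T)\in K$ implies $\theta_0=a$ a.e.\ in $U$.\qed

\section{Appendix}

We prove Lemma~\ref{Tech}. Put $u_h(t):=h^{-1}\int_t^{t+h}u(s)\,ds$. The equation gives
\begin{equation}\label{steklov}
 \frac1h\int_U\bigl(\theta(t+h)-\theta(t)\bigr)\,w=-\int_U\nabla u_h(t)\cdot\nabla w
\end{equation}
for $w\in C_c^\infty(U)$. By mollification, it holds for every bounded $w\in H^1(U)$ with compact support.

For i), let $w(t):=\zeta\,S(u(t)-G(b))$, so that $w\in L^2(0,T;H^1(U))$. The inner integral in the definition of $e$ is a convex and Lipschitz continuous function of its upper limit. Hence $e$ is continuous, and by convexity and \eqref{steklov}, for almost every $t$,
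\[
 -\int_U\nabla u_h(t)\cdot\nabla w(t)\leq\frac{e(t+h)-e(t)}h\leq-\int_U\nabla u_h(t)\cdot\nabla w(t+h).
\]
As $h\searrow0$, both bounds converge in $L^1_\loc(0,T)$ to the function $-\int_U\nabla u\cdot\nabla w$, which is integrable on $(0,T)$. This proves i).

For ii), we double the time variable, as in \cite{Otto}. Let $S_\eps(r):=r\,(r^2+\eps^2)^{-1/2}$. Denote by $e_\eps(t,s)$ the function in i) for the solution $\theta$ at time $t$, with $S=S_\eps$ and $b=\hat\theta(s)$. Denote by $\hat e_\eps(t,s)$ the one for the solution $\hat\theta$ at time $s$, with $b=\theta(t)$. Put $z:=u(t)-\hat u(s)$. Since $S_\eps$ is odd and increasing, i) gives
\[
 \partial_te_\eps+\partial_s\hat e_\eps=-\int_U\nabla z\cdot\nabla\bigl(\zeta\,S_\eps(z)\bigr)
 \leq\int_U(z^2+\eps^2)^{1/2}\,\Delta\zeta
\]
in the sense of distributions on $(0,T)^2$. As $G$ is strictly increasing, both $e_\eps$ and $\hat e_\eps$ converge boundedly to $\int_U\zeta\,|\theta(t)-\hat\theta(s)|$ as $\eps\to0$. Therefore
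\[
 (\partial_t+\partial_s)\int_U\zeta\,|\theta(t)-\hat\theta(s)|\leq\int_U|u(t)-\hat u(s)|\,\Delta\zeta .
\]
We test this by $\psi(\frac{t+s}2)\,\varrho_h(t-s)$, where $0\leq\psi\in C_c^\infty(0,T)$ and $\varrho_h$ is a mollifier, and let $h\to0$. We obtain $\frac d{dt}\int_U\zeta\,|\theta-\hat\theta|\leq\int_U|u-\hat u|\,\Delta\zeta$ in the sense of distributions on $(0,T)$. Statement ii) follows by integration, using the continuity in \eqref{local}.\qed

\end{document}
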